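\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{times}
\def\ga{\gamma}
\def\z{\zeta}
\def\Q{\mathcal{Q}}
\def\E{\mathcal{E}}
\def\V{\mathcal{V}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\Res{\mathcal{R}}
\def\JJ{\mathbf{J}}
\def\ts{\widetilde{s}}
\def\tS{\widetilde{S}}
\def\non{\nonumber}
\def\QED{\hfill{\bf QED}\par\medskip}
\def\head#1{\par\medskip\noindent{\bf #1}}
\def\pf{\par\smallskip\noindent{\it Proof.} }
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\centerline{\LARGE Stokes formula and Riemann bilinear relation}
\bigskip
\centerline{\LARGE for Deformed Abelian Integrals.}
\vskip 1.5cm
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.}
We give a short proof of Smirnov's Riemann bilinear relation for the
deformed Abelian integrals attached to a pair of dual Baxter equations.
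We construct a primitive of one differential and multiply it by the other.
The relation is a difference Stokes formula for this product.
The coupling constant is not required to be small.

\section{Introduction.}

Separation of variables expresses matrix elements in quantum integrable
models through integrals of products of solutions to Baxter equations.
Smirnov \cite{qaf,S} interpreted these integrals as deformed periods of a
hyper-elliptic curve of genus $g$. The main theorem of \cite{S} says that
they satisfy the Riemann bilinear relation. The purpose of this paper is to
give a simpler proof of that theorem.

The setting is as follows. Let $\ga>0$ and put
$$n=g+1,\qquad z=e^{2\z},\qquad Z=e^{2\pi\z/\ga},\qquad q=e^{i\ga}.$$
As in \cite{S}, the coupling constant is generic: $\ga/\pi$ is irrational,
since the definitions involve division by $q^{2k}\pm1$. We are given
polynomials $t(z)=\sum t_kz^k$, $T(Z)=\sum T_kZ^k$ of degree $n$ and an
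entire function $\Q$ which satisfies two Baxter equations and the quantum
Wronskian relation:
\begin{align}
&\Q(\z+i\ga)+\Q(\z-i\ga)=t(z)\Q(\z),\label{bax1}\\
&\Q(\z+i\pi)+\Q(\z-i\pi)=T(Z)\Q(\z),\label{bax2}\\
&\Q(\z+i\ga)\Q(\z-i\pi)-\Q(\z)\Q(\z+i\ga-i\pi)=1.\label{Wr}
\end{align}
Its asymptotic behaviour is recalled in Section 2.

The first deformed bilinear relation was found in \cite{abel} for
sine-Gordon form factors. An analogue for $q$-hypergeometric integrals is
due to Tarasov \cite{tar}, and one block of the relations for the XXZ model
is proved in \cite{jms}. In the present setting the relation was stated in
\cite{qaf}, and the only detailed proof we know is that of \cite{S}. There
the sum of products of periods is written as a double integral and cut into
three parts. Contours are moved across about $\pi/\ga$ poles, and the
resulting terms are cancelled by antisymmetrization. The argument is written
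for $\ga<\pi/(2g+2)$, and one of the cancellations is stated without proof.

We follow instead Riemann's argument, in which a differential times the
primitive of another is integrated around the canonical polygon. It was
remarked in \cite{abel} that this argument is hard to deform. In our version
the two banks of a cut are replaced by the points $\z$ and $\z+i\pi$. To a
differential $b$ we attach an entire function $G$ whose jump
$G(\z+i\pi)-G(\z)$ has the periods of $b$ as coefficients. The two sides of
the bilinear relation for $a$ and $b$ are the two sides of the Stokes formula
for $aG$. The contour shifts in double integrals, the antisymmetrization and
the bound on $\ga$ are not needed.

Several ingredients are borrowed. The Cauchy kernel $Z/(Z-Z')$ and the
divided difference of $T$ are used in \cite{S}, and a combination resembling
$G$ appears there in the final boundary term. The finite part of a divergent
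integral goes back to Hadamard and the summation of asymptotic series to
Borel; the identity for the kernel $K$ in Section 4 is that of Christoffel
and Darboux. For differential equations, formal primitives and regularized
periods enter quadratic relations in a similar way, see \cite{fsy}. From
\cite{S} we take the definitions, and we prove every property of them that
we use.

\section{Deformed Abelian differentials and formal series.}

All estimates are uniform in each horizontal strip $|\im\z|\le N$, with
constants which may depend on the strip. For real $\eta$ we write
$\delta_\eta f(\z)=f(\z+i\eta)-f(\z)$.

A {\it monomial} is a function $e^{i\kappa\z^2+\mu\z}$ with real
$\kappa,\mu$. Its modulus is $e^{(\mu-2\kappa\im\z)\re\z}$.
A {\it series} is a formal linear combination of monomials with finitely many
values of $\kappa$ and, for every $M$, finitely many terms with $\mu>-M$.
Series can be multiplied and shifted by imaginary constants.

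\head{Definition 1.}
We write $f\sim\widehat f$ if, for every strip and every $L$, the function
$f$ differs from all sufficiently long partial sums of the series
$\widehat f$ by $O(e^{-L\re\z})$ as $\re\z\to+\infty$. Let $\E$ be the
algebra of entire functions having such an expansion, and let $\E_0$ consist
of those which also decay exponentially as $\re\z\to-\infty$. The coefficient
of $1$ in $\widehat f$ is denoted by $\CT f$.
\medskip

The expansion is unique, because a non-zero finite sum
$\sum c_\kappa e^{i\kappa x^2}$ does not tend to zero. Clearly
$\CT\delta_\eta f=0$.

Call a series, or a function with that expansion, {\it non-resonant} if it
contains no term $Z^m$, $m\in\mathbb Z$. On non-resonant series $\delta_\ga$
is bijective. Indeed, it multiplies $e^{\mu\z}$ by $e^{i\ga\mu}-1\ne0$. For
$\kappa\neq0$ the shift $\sigma:\z\mapsto\z+i\ga$ changes $\mu$ into
$\mu-2\kappa\ga$, so the inverse is
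\begin{align}
\delta_\ga^{-1}=-\sum_{j\ge0}\sigma^j\quad(\kappa>0),\qquad
\delta_\ga^{-1}=\sum_{j\ge1}\sigma^{-j}\quad(\kappa<0).\label{geom}
\end{align}
Imaginary shifts and multiplication by Laurent series in $Z^{-1}$ preserve
non-resonance and commute with $\delta_\ga$, hence with $\delta_\ga^{-1}$.

The asymptotic condition on $\Q$ in \cite{S} reads
\begin{align}
\Q\sim Z^{-n/2}\bigl(F_+(Z)\varphi_++F_-(Z)\varphi_-\bigr),\qquad
\varphi_\pm=e^{\pm n\z^2/(i\ga)}z^{-n/2}f_\pm(z).\label{ass}
\end{align}
Here $f_\pm$ and $F_\pm$ are power series in $z^{-1}$ and $Z^{-1}$ with
non-zero constant terms, normalized by
\begin{align}
\varphi_+(\z+i\ga)\varphi_-(\z)-\varphi_-(\z+i\ga)\varphi_+(\z)=1.\label{wr}
\end{align}
At the other end we require
\begin{align}
z\Q^2\in\E_0.\label{left}
\end{align}
This holds, for example, if $\Q$ grows at most polynomially at $-\infty$. The
condition is implicit in \cite{S}, whose proof integrates $z\Q^2$ down to
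$-\infty$; see also the Remark in Section 4. It suffices to assume
(\ref{ass}) and (\ref{left}) in one closed strip of width $2\ga$ or $2\pi$,
since the Baxter equations carry them to all other strips.

The deformed Abelian differentials are the elements of $\V=z\mathbb C[z]$.

\head{Definition 2} \cite{S}{\bf .}
The residue of $a\in\V$ is $\Res(a)=\CT(a\varphi_+\varphi_-)$. For
$\Res(a)=\Res(b)=0$ the intersection pairing is
\begin{align}
a\circ b=i\ga\CT\Bigl(a\bigl(
2\varphi_+\varphi_-\,\delta_\ga^{-1}(b\varphi_+\varphi_-)
-\varphi_+^2\,\delta_\ga^{-1}(b\varphi_-^2)
-\varphi_-^2\,\delta_\ga^{-1}(b\varphi_+^2)\bigr)\Bigr).\label{pair}
\end{align}

The three series under $\delta_\ga^{-1}$ are non-resonant because
$\Res(b)=0$ and $\ga/\pi$ is irrational. From now on we use the notation
$$u=\Q(\z),\qquad v=\Q(\z-i\pi).$$

\head{Lemma 1.}
We have $u\sim C_+\varphi_++C_-\varphi_-$ and
$v\sim D_+\varphi_++D_-\varphi_-$, where
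$$C_\pm,\,D_\pm\in Z^{-n/2}\,\mathbb C((Z^{-1})),\qquad
C_+D_--C_-D_+=(-1)^n.$$
If $a\in\V$ and $\Res(a)=0$, then $au^2$, $auv$, $av^2$ are non-resonant
elements of $\E_0$.
\pf
The expansions follow from (\ref{ass}), since $\varphi_\pm(\z-i\pi)$ is a
constant times $Z^{\mp n}\varphi_\pm(\z)$. The shift by $i\ga$ multiplies
$C_\pm,D_\pm$ by $(-1)^n$, so (\ref{Wr}) and (\ref{wr}) give the determinant.
The expansions of $au^2,auv,av^2$ are combinations of the non-resonant series
$a\varphi_\pm^2$, $a\varphi_+\varphi_-$ over $\mathbb C((Z^{-1}))$. The decay
at $-\infty$ follows from (\ref{left}).
\QED

\section{Deformed Abelian integrals and primitives.}

We begin with an integral which is defined on all of $\E_0$.

\head{Definition 3.}
For $f\in\E$ and real $\Lambda$, define the finite part
$\int_\Lambda^\infty f$ as follows. Subtract from $f$ the terms of its
expansion with $\mu\ge0$, and integrate the rest along the real axis.
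Integrate each non-constant subtracted term along a ray from $\Lambda$ on
which it decays: in the direction $e^{\pm i\pi/4}$ if $\pm\kappa>0$, and
$-\mathrm{sgn}\,\mu$ if $\kappa=0$. Put $\int_\Lambda^\infty1=-\Lambda$.
For $f\in\E_0$ let
$$\int f=\int_{-\infty}^\Lambda f+\int_\Lambda^\infty f .$$

The finite part is linear, and it is the usual integral if $f$ decays
exponentially on the real axis. By Cauchy's theorem,
$\int_\Lambda^\infty=\int_\Lambda^{\Lambda'}+\int_{\Lambda'}^\infty$, and
monomials with $\mu<0$ may also be integrated along the indicated rays.

\head{Lemma 2 (Stokes formula).}
For $f\in\E$ and $f\in\E_0$ respectively,
\begin{align}
\int_\Lambda^\infty\delta_\eta f=i\eta\CT f-\int_\Lambda^{\Lambda+i\eta}f,
\qquad\qquad
\int\delta_\eta f=i\eta\CT f.\label{stokes}
\end{align}
{\it Proof.}
The first formula is trivial for $f=1$. For a non-constant monomial, or a
function decaying exponentially in the strip $|\im\z|\le|\eta|$, it is
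Cauchy's theorem for the region between two parallel rays. Every $f\in\E$ is
a finite combination of these. The second formula follows by adding
$\int_{-\infty}^\Lambda\delta_\eta f=\int_\Lambda^{\Lambda+i\eta}f$.
\QED

We now recall the periods of \cite{S} and check that they are finite parts.
Let $[\ ]_\pm$ be the part of strictly positive or negative degree, and let
$\pi_q(z^j)=\frac{q^{2j}-1}{q^{2j}+1}z^j$. The polynomials $r_k=z^k$
($1\le k\le n$) and
$$s_k=\frac1{i\ga}\Bigl(t\,\pi_q[z^{-k}t]_++(q^{2k}-q^{-2k})[z^{-k}]_+\Bigr)
\qquad(-\infty<k\le g)$$
form a basis of $\V$, because $\deg s_k=2n-k$.

In an expression placed between two functions, $w$ shifts the right function
by $-i\ga$ and $w^*$ the left one; coefficients are not shifted. With
$\bar w=\frac12(w+w^*)$ put
\begin{align}
\ts_k^{\,\pm}&=\frac1{i\ga}\Bigl([z^{-k}t]_\pm(2\bar w-t)
+(q^{2k}-q^{-2k})[z^{-k}]_\pm\Bigr),\non\\
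p_k&=\frac1{i\ga}\Bigl(z^{-k}(ww^*+q^{2k})-t_k\bar w\Bigr).\non
\end{align}
The dual objects $W,W^*,\bar W,R_l,S_l,\tS_l^\pm,P_l$ are obtained on
replacing $\ga,z,t,q$ by $\pi,Z,T,e^{i\pi^2/\ga}$.

Let $k\le g$ and $1\le l\le g$. The period $\langle\ ,\ \rangle$ of $r_k$ or
$s_k$ over $R_l$ or $S_l$ is defined in \cite{S} as the integral of
$\Q\,\alpha A\,\Q$ over the real line, where $\alpha$ is $r_k$ or
$\ts_k^{\,+}$, and $A$ is $R_l$ or $\tS_l^+$, respectively. Its tail is
interpreted by applying in turn the rules
\begin{align}
\int_\Lambda^\infty\Q\,\ts_k^{\,+}A\,\Q
&=\int_\Lambda^{\Lambda+i\ga}\Q\,p_kA\,\Q
-\int_\Lambda^\infty\Q\,\ts_k^{\,-}A\,\Q
&&(A=R_l,\tS_l^+),\label{rule1}\\
\int_{\Lambda'}^\infty\Q\,\alpha\tS_l^+\Q
&=\int_{\Lambda'}^{\Lambda'+i\pi}\Q\,\alpha P_l\,\Q
-\int_{\Lambda'}^\infty\Q\,\alpha\tS_l^-\Q
&&(\alpha=r_k,\ts_k^{\,-}).\label{rule2}
\end{align}
The periods are then extended by linearity.\footnote{In \cite{S} the symbols
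$w,W$ are printed in place of $\bar w,\bar W$. This matters only for
$\langle s_k,S_l\rangle$, where their product occurs. By (\ref{Wr}),
$\Q(wW-\bar w\bar W)\Q=\frac12$, and only the symmetric reading gives the
independence of $\Lambda,\Lambda'$ required in \cite{S}.}
Put
$$y=u(2v-Tu),\qquad \A_l=Z^lu^2,\qquad
\B_l=\Q\,\tS_l^+\Q=\frac1{i\pi}[Z^{-l}T]_+\,y.$$

\head{Lemma 3.}
If $a\in\V$, $\Res(a)=0$ and $1\le l\le g$, then
\begin{align}
\langle a,R_l\rangle=\int a\A_l,\qquad
\langle a,S_l\rangle=\int a\B_l.\label{per}
\end{align}
{\it Proof.}
For any two solutions $f,h$ of (\ref{bax1}), eliminating $f(\z+i\ga)$ and
$h(\z+i\ga)$ gives
$$f(2\bar w-t)h=-\delta_\ga(f\bar wh),\qquad
t\,f(2\bar w-t)h=(\sigma^{-1}-\sigma)(fh).$$
Put $x_k=\frac1{i\ga}\bigl((1-\pi_q)[z^{-k}t]_+\bigr)\bar w$. Since
$\sigma(1-\pi_q)=1+\pi_q$, we obtain
\begin{align}
f(\ts_k^{\,+}+\ts_k^{\,-})h=-\delta_\ga(fp_kh),\qquad
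f(s_k-\ts_k^{\,+})h=\delta_\ga(fx_kh).\label{exact}
\end{align}
These identities remain true for $f=h=\Q$ with any factor $\Omega(Z,W,W^*)$
inserted, because $v$ also solves (\ref{bax1}) and $Z$ is $i\ga$-periodic.
Likewise their duals allow any factor $\omega(z,w,w^*)$.

The expansions of all these expressions consist of terms
$e^{i\kappa\z^2}z^jZ^m$ with integer $j,m$. Such a term is constant only if
$\kappa=j=m=0$. In $\Q^2$ we have $j,m\le-n$. The symbols $t,w,w^*$ raise $j$
by at most $n$ and do not change $m$; dually for $T,W,W^*$. So a factor $r_k$
($k\le g$) or $\ts_k^{\,-}$ forces $j<0$, and a factor $R_l$ or $\tS_l^-$
forces $m<0$. Hence the tails which remain after applying the rules converge
absolutely. Moreover, by (\ref{exact}), its dual and $\CT\delta_\eta=0$,
\begin{align}
\CT(\Q\,\alpha\Omega\,\Q)=\CT(\Q\,\omega A\,\Q)=0\qquad
(\alpha=r_k,s_k,\ts_k^{\,\pm};\ \ A=R_l,\tS_l^\pm).\label{ct0}
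\end{align}
Lemma 2 now shows that (\ref{rule1}) and (\ref{rule2}) are identities between
finite parts, and that $\ts_k^{\,+}$ can be replaced by $s_k$ under $\int$.
This proves (\ref{per}) for $a=r_k,s_k$ with $k\le g$. These polynomials span
$\ker\Res$. Indeed, $\Res(r_n)\ne0$, while $\Res(a)$ is a constant multiple
of $\CT(aZ^n\Q^2)$, which vanishes on them by (\ref{ct0}).
\QED

Next we construct indefinite integrals.

\head{Lemma 4.}
For every non-resonant $f\in\E_0$ there is a unique $Jf\in\E_0$ such that
\begin{align}
\delta_\ga Jf=i\ga f,\qquad
Jf\sim i\ga\,\delta_\ga^{-1}\widehat f+\sum_{m\ge0}c_mZ^{-m}\label{prim}
\end{align}
with some constants $c_m$. The map $J$ is linear, commutes with imaginary
shifts, and satisfies
\begin{align}
Z\,Jf-J(Zf)=Z\int f.\label{comm}
\end{align}
{\it Proof.}
The difference of two solutions is entire, $i\ga$-periodic and bounded, and
it tends to zero at $-\infty$. So it vanishes. Linearity and commutation with
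shifts follow from this uniqueness. So does (\ref{comm}), because
$c_0=\int f$ by Lemma 2, and $Z(Jf-c_0)$ has the defining properties of
$J(Zf)$.

For existence, we first find $Y\in\E_0$ with
$Y\sim\delta_\ga^{-1}\widehat f$ by Borel's device. The function
$\chi(\z)=\pi^{-1/2}\int_{-\infty}^\z e^{-\xi^2}d\xi$ satisfies
$\chi=O(e^{L\re\z})$ and $1-\chi=O(e^{-L\re\z})$ throughout any strip, for
all $L\ge0$. Let $\tau_1,\tau_2,\dots$ be the terms of the series. Choose
integers $N_j\to\infty$ such that $\tau_j=O(e^{-(N_j+1)\re\z})$ at $+\infty$
in the strip $|\im\z|\le N_j$, which may be empty for finitely many $j$. For
$\lambda_j$ large enough,
$$|\chi(\z-\lambda_j)\tau_j(\z)|\le2^{-j}e^{-N_j|\re\z|}$$
in that strip. Then $Y=\sum_j\chi(\z-\lambda_j)\tau_j$ is as required.

The function $h=f-\delta_\ga Y$ lies in $\E_0$ and has zero expansion. Put
$$H(\z)=\int\limits_{\im\z'=\im\z-\ga/2}\frac{Z}{Z-Z'}\,h(\z')\,d\z'
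=\int_{-\infty}^\infty\frac{h(\z+\xi-i\ga/2)}{1+e^{2\pi\xi/\ga}}\,d\xi,$$
where $Z'=e^{2\pi\z'/\ga}$. This function is entire, and the residue at
$\z'=\z$ gives $\delta_\ga H=i\ga h$. In any strip $h=O(e^{\epsilon\re\z})$
for some $0<\epsilon<2\pi/\ga$, and the second integral gives a bound of the
same kind for $H$. On the contour $|Z/(Z-Z')|\le1$, so the identity
$$\frac{Z}{Z-Z'}=\sum_{m=0}^{M-1}\Bigl(\frac{Z'}Z\Bigr)^m
+\Bigl(\frac{Z'}Z\Bigr)^M\frac{Z}{Z-Z'}$$
yields $H\sim\sum_{m\ge0}c_mZ^{-m}$ with $c_m=\int Z^mh$. Take
$Jf=i\ga Y+H$.
\QED

\section{Riemann bilinear relation.}

\noindent{\bf Theorem} (Smirnov \cite{S}){\bf .}
Let $\ga>0$ with $\ga/\pi$ irrational, and let $\Q$ satisfy
(\ref{bax1})--(\ref{Wr}) and (\ref{ass})--(\ref{left}). For all $a,b\in\V$
with $\Res(a)=\Res(b)=0$,
\begin{align}
\sum_{l=1}^g\bigl(\langle a,S_l\rangle\langle b,R_l\rangle
-\langle a,R_l\rangle\langle b,S_l\rangle\bigr)=a\circ b.\label{RBR}
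\end{align}
{\it Proof.}
By Lemmas 1 and 4 the function
$$G=v^2J(bu^2)-2uv\,J(buv)+u^2J(bv^2)$$
is defined, and $aG\in\E_0$. Since $a$ is $i\pi$-periodic, the Stokes formula
gives
\begin{align}
\frac1{i\pi}\int a\,\delta_\pi G=\CT(aG).\label{main}
\end{align}
We show that this is (\ref{RBR}) multiplied by $-1$.

Let a prime denote evaluation at a second variable $\z'$. For a finite sum
$\Phi(\z,\z')=\sum h_jf_j'$ with non-resonant $f_j\in\E_0$, put
$\JJ\Phi=\sum h_j\,Jf_j$. In other words, apply $J$ in $\z'$ and then set
$\z'=\z$. With this notation
$$G=\JJ(b'K^2),\qquad K=uv'-vu'.$$

Consider first the right-hand side of (\ref{main}). The terms $c_mZ^{-m}$ in
(\ref{prim}) do not contribute, because $au^2,auv,av^2$ are non-resonant. So
$J$ can be replaced by $i\ga\,\delta_\ga^{-1}$. Products of two of the
coefficients $C_\pm,D_\pm$ of Lemma 1 commute with $\delta_\ga^{-1}$, so these
coefficients can be treated as constants. Their determinant is $\pm1$, and
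therefore $K^2$ can be replaced by
$(\varphi_+\varphi_-'-\varphi_-\varphi_+')^2$. Comparing with (\ref{pair}) we
get
$$\CT(aG)=-a\circ b.$$

Now consider the left-hand side. By (\ref{bax2}) the shift by $i\pi$ sends
$(u,v)$ to $(Tu-v,u)$. Shifting both $\z$ and $\z'$ thus adds $(T-T')uu'$ to
$K$, and adds
$$(T-T')uu'\bigl(2K+(T-T')uu'\bigr)=(T-T')(u^2y'-y\,u'^2)$$
to $K^2$. The map $J$ commutes with the shift, and by (\ref{comm})
$\JJ\bigl((Z-Z')\Phi\bigr)=Z\int\Phi\,d\z'$. Hence
$$\delta_\pi G=\int\frac{Z(T-T')}{Z-Z'}\;b'\,(u^2y'-y\,u'^2)\,d\z'.$$
The kernel here is a polynomial:
$$\frac{Z(T-T')}{Z-Z'}=T-T_0+\sum_{j,l\ge1}T_{j+l}Z^jZ'^{\,l}.$$
The last sum equals $\sum_{l=1}^g[Z^{-l}T]_+Z'^{\,l}$ and is symmetric in
$Z,Z'$. So Lemma 3 gives
\begin{align}
\delta_\pi G={}&i\pi\sum_{l=1}^g\bigl(\langle b,S_l\rangle\A_l
-\langle b,R_l\rangle\B_l\bigr)\non\\
&+(T-T_0)\Bigl(u^2\int by-y\int bu^2\Bigr).\label{jump}
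\end{align}
Multiply by $a$ and integrate. We have
$$y=-\delta_\pi(uv),\qquad (T-T_0)y=-\delta_\pi(u^2+v^2-T_0uv),$$
so $\int by=\int a(T-T_0)y=0$ by Lemmas 1 and 2. The second line of
(\ref{jump}) drops out, and
$$\frac1{i\pi}\int a\,\delta_\pi G=\sum_{l=1}^g
\bigl(\langle a,R_l\rangle\langle b,S_l\rangle
-\langle a,S_l\rangle\langle b,R_l\rangle\bigr).$$
\QED

We finish with two complements, neither of which is used above. The first is
the matrix form of the relation, given in \cite{S} up to the order of the
block columns.

\head{Corollary.}
With all indices running from $1$ to $g$,
$$\begin{pmatrix}\langle r,S\rangle&\langle r,R\rangle\\
\langle s,S\rangle&\langle s,R\rangle\end{pmatrix}\in Sp(2g).$$
{\it Proof.}
Put $\rho=\varphi_+\varphi_-$. The series $Z^{-n/2}\varphi_\pm$ solve
(\ref{bax1}), so (\ref{wr}) gives $t\rho=(-1)^n+O(z^{-2n})$. If $a,b$ have
degree less than $2n$, only the term $j=0$ of (\ref{geom}) contributes to
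(\ref{pair}), and $a\circ b=i\ga\CT\bigl(a\rho\,\pi_q^{-1}(b\rho)\bigr)$.
Therefore $r_l\circ r_k=0$ and
$a\circ s_k=\CT\bigl(at^{-1}[z^{-k}t]_+\bigr)$. The latter is $\delta_{kl}$
for $a=r_l$. It vanishes for $a=s_l$, since $s_lt^{-1}$ is a polynomial. Now
apply the Theorem.
\QED

\noindent{\bf Remark.}
If $t_0\ne\pm2\cos k\ga$ for all $k\ge1$, for instance if $t_0=1$, then
(\ref{left}) can be weakened to $zZ\Q^2\in\E_0$. This condition just says
that the integrands of the periods decay exponentially at $-\infty$.

Indeed, Lemma 3 is unaffected, and the proof of the Theorem applies when $a$
and $b$ vanish to high order at $z=0$. We can achieve this by subtracting
multiples of $s_{-k}$, $k\ge1$, whose lowest term is
$\ga^{-1}\tan(k\ga)(t_0^2-4\cos^2k\ga)z^k$. It remains to see that neither
side of (\ref{RBR}) changes. By (\ref{exact}),
$$s_{-k}fh=\delta_\ga\bigl(f(x_{-k}-p_{-k})h\bigr),$$
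so the periods of $s_{-k}$ vanish by (\ref{stokes}) and (\ref{ct0}).
Substitute the same identity, with $f,h$ among $Z^{-n/2}\varphi_\pm$, into
(\ref{pair}). Only the term with $ww^*$ survives, and (\ref{wr}) gives
$a\circ s_{-k}=\CT(az^k)=0$. Finally, the pairing (\ref{pair}) is
skew-symmetric, because for non-resonant series
$f\delta_\ga^{-1}h+h\delta_\ga^{-1}f+fh
=\delta_\ga(\delta_\ga^{-1}f\cdot\delta_\ga^{-1}h)$ has no constant term.

\begin{thebibliography}{9}
\bibitem{qaf} F.A. Smirnov, {\it Dual Baxter equations and quantization of
Affine Jacobian}, arXiv:math-ph/0001032.
\bibitem{S} F.A. Smirnov, {\it Baxter equations and Deformation of Abelian
Differentials}, arXiv:math-ph/0302014.
\bibitem{abel} F.A. Smirnov, {\it On the deformation of Abelian integrals},
Lett. Math. Phys. {\bf 36} (1996) 267--275, arXiv:q-alg/9501001.
\bibitem{tar} V. Tarasov, {\it Bilinear identity for $q$-hypergeometric
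integrals}, arXiv:q-alg/9709001.
\bibitem{jms} M. Jimbo, T. Miwa, F. Smirnov, {\it Hidden Grassmann structure
in the XXZ model III: Introducing Matsubara direction}, arXiv:0811.0439.
\bibitem{fsy} J. Fres\'an, C. Sabbah, J.-D. Yu, {\it Quadratic relations
between periods of connections}, arXiv:2005.11525; {\it Quadratic relations
between Bessel moments}, arXiv:2006.02702.
\end{thebibliography}

\end{document}
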